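\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\title[Compactness for approximate biharmonic maps]{A short proof of compactness for approximate biharmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biharmonic maps, bubbling, energy quantization, no-neck property}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Breiner and Lamm on approximate extrinsic and intrinsic biharmonic maps from a four-dimensional ball into a sphere. If the error terms are bounded in $L\log L$, the energy is quantized. If in addition their $L\log L$ norm does not concentrate, no necks form. The proof subtracts all the bubbles at once and needs no small energy estimates and no estimates on annuli.
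\end{abstract}

\maketitle

\section{Introduction}

A sequence of harmonic maps from a surface with bounded Dirichlet energy need not have a strongly convergent subsequence. Sacks and Uhlenbeck \cite{SU} showed that compactness fails only at finitely many points, where harmonic spheres, or bubbles, split off. The weak limit and the bubbles account for all of the energy \cite{Jost}, and their images are joined without necks \cite{Parker}. Both facts persist when the tension fields are bounded in $L^2$ \cite{DT,QT}. For spherical targets, Li and Zhu \cite{LZ} and Zhu \cite{Zhu} studied tension fields in or near $L\log L$.

This paper concerns the corresponding fourth order problem. For a map $u$ from an open set $\Omega\subset\R^4$ to $\Ss^n\subset\R^{n+1}$, consider
\[
E_\sigma(u)=\int_\Omega |\Delta u|^2-\sigma|Du|^4,\qquad \sigma\in\{0,1\}.
\]
Here $E_0$ is the extrinsic bienergy. Since $u\cdot\Delta u=-|Du|^2$, the functional $E_1$ is the intrinsic bienergy $\int|(\Delta u)^T|^2$. We fix $\sigma$ and treat both cases together.

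\begin{defn}
Let $f\in L^1_{loc}(\Omega,\R^{n+1})$. A map $u\in W^{2,2}_{loc}(\Omega,\Ss^n)$ is \emph{$f$-approximate biharmonic} if
\begin{equation}\label{weak}
\int_\Omega \Delta u\cdot\Delta\psi-2\sigma|Du|^2Du\cdot D\psi=\int_\Omega f\cdot\psi
\end{equation}
for all compactly supported $\psi\in W^{2,2}\cap L^\infty(\Omega,\R^{n+1})$ with $\psi\cdot u=0$. It is \emph{biharmonic} if this holds with $f=0$.
\end{defn}

This is the tangential part of the equation used in \cite{BL}, so it covers all the sphere-valued maps considered there.

Energy quantization for biharmonic maps, exact or approximate, was proved in various settings by Wang \cite{Wang}, Hornung and Moser \cite{HM}, Wang and Zheng \cite{WZ1,WZ2}, and Laurain and Rivi\`ere \cite{LauR}. Liu and Yin \cite{LY} proved the no-neck property for biharmonic maps into general targets. Breiner and Lamm \cite{BL} reached error terms in $L\log L$ for spherical targets. Our purpose is to give a simpler proof of their two theorems. We state them together with the decomposition that the proof produces. The function spaces are defined in the appendix.

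\begin{thm}\label{quant}
Let $u_k\in W^{2,2}(B_1,\Ss^n)$ be $f_k$-approximate biharmonic maps with
\begin{equation}\label{bound}
\|D^2u_k\|_{L^2(B_1)}+\|Du_k\|_{L^4(B_1)}+\|f_k\|_{L\log L(B_1)}\le\Lambda,
\end{equation}
and suppose $u_k\wto u$ in $W^{2,2}(B_1)$. After passing to a subsequence, there are $N\ge0$ nonconstant smooth biharmonic maps $\omega_j:\R^4\to\Ss^n$ of finite energy, points $a_k^j\to a^j\in B_1$, and radii $r_k^j\to0$ with the following properties. Each $\omega_j$ has a limit $\omega_j(\infty)$ at infinity, $u_k(a^j_k+r^j_k\,\cdot)\wto\omega_j$ in $W^{2,2}_{loc}(\R^4)$, and
\begin{equation}\label{decomp}
R_k:=u_k-u-\sum_{j=1}^Nb_k^j\to0\quad\text{in }W^{2,2}_{loc}(B_1),
\end{equation}
where $b_k^j(x):=\omega_j\big((x-a_k^j)/r_k^j\big)-\omega_j(\infty)$.

Let $x_1,\dots,x_\ell$ be the distinct points among the $a^j$. Then $u_k\to u$ in $W^{2,2}_{loc}(B_1\setminus\{x_1,\dots,x_\ell\})$. If $B=B_r(x_i)\Subset B_1$ and $\overline B$ contains none of the other points, then
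\begin{align*}
\lim_{k\to\infty}\int_B|D^2u_k|^2&=\int_B|D^2u|^2+\sum_{j:\,a^j=x_i}\int_{\R^4}|D^2\omega_j|^2,\\
\lim_{k\to\infty}\int_B|Du_k|^4&=\int_B|Du|^4+\sum_{j:\,a^j=x_i}\int_{\R^4}|D\omega_j|^4.
\end{align*}
\end{thm}

\begin{thm}\label{neck}
In the setting of Theorem \ref{quant}, the maps $u_k$ and $u$ are continuous. Suppose that the $L\log L$ norm of $f_k$ does not concentrate at $x_i$, that is,
\begin{equation}\label{noconc}
\lim_{\delta\to0}\limsup_{k\to\infty}\|f_k\|_{L\log L(B_\delta(x_i))}=0.
\end{equation}
Then
\begin{equation}\label{unif}
\lim_{\delta\to0}\limsup_{k\to\infty}\|R_k\|_{L^\infty(B_\delta(x_i))}=0.
\end{equation}
Moreover, the images of $u$ and of the bubbles at $x_i$ are connected without necks: the set
\[
Z_i:=\{u(x_i)\}\cup\bigcup_{j:\,a^j=x_i}\omega_j(\R^4\cup\{\infty\})
\]
is connected, and the Hausdorff distance $d_H$ satisfies
\begin{equation}\label{haus}
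\lim_{\delta\to0}\limsup_{k\to\infty}d_H\big(u_k(B_\delta(x_i)),Z_i\big)=0.
\end{equation}
\end{thm}

If there is just one bubble at $x_i$, with centers $a_k$ and radii $r_k$, then \eqref{unif} says in particular that the oscillation of $u_k$ on the neck $B_\delta(a_k)\setminus B_{Lr_k}(a_k)$ tends to zero as $k\to\infty$, $L\to\infty$ and $\delta\to0$. Condition \eqref{noconc} holds if $f_k$ is bounded in an Orlicz class $\phi(L)$ with $\phi(t)/(t\log t)\to\infty$; see Remark \ref{orlicz}.

As in earlier work, the symmetry of the sphere enters through a conservation law. Writing $v\wedge w=vw^T-wv^T$, equation \eqref{weak} is equivalent to
\begin{equation}\label{cons}
\Delta(\Delta u\wedge u)=2\Div\big(\Delta u\wedge Du-\sigma|Du|^2Du\wedge u\big)+f\wedge u .
\end{equation}
This form goes back to Wang \cite{Wang}.

The proof in \cite{BL} first establishes small energy estimates, using the gauge of Lamm and Rivi\`ere \cite{LamR}, and then small energy compactness. It proves $L^{p,\infty}$ estimates on necks by a dyadic decomposition and combines them with $L^{p,1}$ bounds. The oscillation on a neck is controlled by a further Hodge decomposition and Hardy space estimates. Several bubbles are handled by induction on the bubble tree. The proofs in \cite{WZ1,WZ2,LauR,LY} also rest on small energy estimates and an analysis of necks.

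Our argument replaces these steps by three short ones. In Section \ref{sec:energy} we convolve the equation for $Du\wedge u$ with the fundamental solution of $\Delta^2$. This gives a pointwise bound for $Du$ and a bound in $W^{3,4/3}$, with no smallness assumption, and it also gives the energy gap. In Section \ref{sec:quant} we subtract a maximal family of bubbles. Maximality forces the scaled averages of $D^2R_k$ over all balls to be small, and a refined Sobolev inequality turns this into \eqref{decomp}. In Section \ref{sec:osc} we observe that, apart from the contribution of $f_k$, the gradients $Du_k$ are bounded in the Lorentz space $L^{4,8/9}$. Because $8/9<1$, interpolation improves convergence in $L^4$ to convergence in $L^{4,1}$, which controls the oscillation. Section \ref{sec:neck} deduces Theorem \ref{neck}.

Several of these ideas have earlier sources. Proposition \ref{est} is a streamlined version of the potential estimates in \cite{Wang} and \cite[Section 2]{WZ1}, which start from a Hodge decomposition of $Du\wedge u$; a third derivative bound for $f\in L\log L$ is already in \cite{BL}. Subtracting bubbles is the method of Struwe \cite{Struwe} and of Brezis and Coron \cite{BC}, and Section \ref{sec:quant} is an elementary case of the profile decompositions of Solimini \cite{Sol} and G\'erard \cite{Ger}. Maximal families of bubbles are used, for example, in \cite{Yin}. Lemma \ref{refined} is an inequality of the type found in \cite{GMO}, proved by Hedberg's method \cite{Hed}. The use of $L^{p,1}$ in this subject goes back to H\'elein \cite{Hel} and to Lin and Rivi\`ere \cite{LinR}. What is new here is the combination of these tools and the interpolation argument of Section \ref{sec:osc}.

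Apart from the classical facts listed in the appendix, we quote only the smoothness of weakly biharmonic maps in dimension four. It serves only to justify the word ``smooth'' in Theorem \ref{quant}.

We write $(h)_B$ for the mean of $h$ over $B$, and
\[
I_sh(x)=\int_{\R^4}\frac{|h(y)|}{|x-y|^{4-s}}\,dy,\qquad 0<s<4.
\]
Unless indicated otherwise, constants $C$ depend only on $n$.

\section{Energy estimates}\label{sec:energy}

We first verify \eqref{cons}. The test fields in \eqref{weak} are exactly the fields $\psi=Au$, where $A\in W^{2,2}\cap L^\infty$ is a compactly supported field of antisymmetric matrices; given $\psi$, take $A=\psi\wedge u$. Since $v\cdot Av=0$, equation \eqref{weak} becomes
\[
\int\Delta u\cdot(\Delta A)u+2\sum_\alpha\Big(\Delta u\cdot(\partial_\alpha A)\partial_\alpha u-\sigma|Du|^2\partial_\alpha u\cdot(\partial_\alpha A)u\Big)=\int f\cdot Au .
\]
By mollification it suffices to consider smooth $A$. As $2\,v\cdot Aw=\langle A,v\wedge w\rangle$, this is the weak form of \eqref{cons}.

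Set $Q(u)=|Du|\,|D^2u|$. From $|Du|^2=-u\cdot\Delta u\le2|D^2u|$ we get
\begin{equation}\label{Q}
|Du|^3\le 2Q(u),\qquad Q(u)\le\sqrt2\,|D^2u|^{3/2}.
\end{equation}

\begin{prop}\label{est}
Let $B=B_{2r}(x_0)$ and $B'=B_r(x_0)$. Let $u\in W^{2,2}(B,\Ss^n)$ be $f$-approximate biharmonic, with $f\in L^1(B)$. Then
\begin{equation}\label{point}
|Du|\le C\Big(I_2\big(\chi_BQ(u)\big)+I_3(\chi_Bf)+(|Du|)_B\Big)\quad\text{a.e. in }B'.
\end{equation}
If $B\subset B_1$ and $\|D^2u\|_{L^2(B)}+\|f\|_{L\log L(B)}\le\Lambda$, then also
\begin{equation}\label{third}
\|D^3u\|_{L^{4/3}(B')}\le C(n,r,\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Let $X_\alpha=\partial_\alpha u\wedge u$. Then $|X|=\sqrt2\,|Du|$ and
\[
\partial_\alpha u=X_\alpha u,\qquad \Div X=\Delta u\wedge u,\qquad \partial_\beta X_\alpha-\partial_\alpha X_\beta=2\,\partial_\alpha u\wedge\partial_\beta u .
\]
Hence $\Delta X_\alpha=\partial_\alpha(\Delta u\wedge u)+2\sum_\beta\partial_\beta(\partial_\alpha u\wedge\partial_\beta u)$, and the last sum is bounded pointwise by $CQ(u)$. Applying $\Delta$ and using \eqref{cons} and \eqref{Q}, we find
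\[
\Delta^2X_\alpha=\sum_{\beta,\gamma}\partial_\beta\partial_\gamma P_{\alpha\beta\gamma}+\partial_\alpha(f\wedge u),\qquad\text{where }|P|\le CQ(u).
\]
Let $G=c\log|x|$ be the fundamental solution of $\Delta^2$, and put
\[
Y_\alpha=\sum_{\beta,\gamma}\partial_\beta\partial_\gamma G*(\chi_BP_{\alpha\beta\gamma})+\partial_\alpha G*(\chi_Bf\wedge u).
\]
Since $|D^mG|\le C|x|^{-m}$ for $m=1,2,3$, we have $|Y|\le C\Phi$, where $\Phi:=I_2(\chi_BQ(u))+I_3(\chi_Bf)$. The difference $H=X-Y$ solves $\Delta^2H=0$ in $B$, so
\begin{equation}\label{H}
\sup_{B'}\big(|H|+r^2|D^2H|\big)\le C(|H|)_B\le C(|Du|)_B+C(\Phi)_B .
\end{equation}
By Fubini's theorem,
\[
(\Phi)_B\le Cr^{-2}\int_BQ(u)+Cr^{-1}\int_B|f|\le C\inf_B\Phi .
\]
As $|Du|\le|Y|+|H|$, this proves \eqref{point}.

For \eqref{third}, note that $Q(u)$ is bounded in $L^{4/3}(B)$ by \eqref{Q}. The Calder\'on--Zygmund inequality and Lemma \ref{LlogL} give
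\[
\|D^2Y\|_{L^{4/3}(B)}\le C\|Q(u)\|_{L^{4/3}(B)}+C\|I_1(\chi_Bf)\|_{L^{4/3}(B)}\le C(n,\Lambda).
\]
With \eqref{H}, this bounds $D^2X$ in $L^{4/3}(B')$. Finally, differentiating $\partial_\alpha u=X_\alpha u$ twice gives $|D^3u|\le C(|D^2X|+Q(u))$.
\end{proof}

The first term in \eqref{point} is slightly better than $L^{4,1}$. Indeed, \eqref{hls}, \eqref{Q} and \eqref{sob} give, for any ball $B$ and hence also for $B=\R^4$,
\begin{equation}\label{gain}
\begin{split}
\|I_2(\chi_BQ(u))\|_{L^{4,8/9}}&\le C\big\||D^2u|^{3/2}\big\|_{L^{4/3,8/9}(B)}=C\|D^2u\|^{3/2}_{L^{2,4/3}(B)}\\
&\le C\big(\|D^3u\|_{L^{4/3}(B)}+\|D^2u\|_{L^2(B)}\big)^{3/2}.
\end{split}
\end{equation}

\begin{lem}\label{entire}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $\omega:\R^4\to\Ss^n$ be a nonconstant biharmonic map with $D^2\omega\in L^2$ and $D^3\omega\in L^{4/3}$. Then $\|D^2\omega\|_{L^2}\ge\varepsilon_0$ and $D\omega\in L^{4,8/9}$. Moreover, $\omega$ is smooth and has a limit at infinity.
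\end{lem}

\begin{proof}
We have $D\omega\in L^4$ by \eqref{Q}, so $(|D\omega|)_{B_r}\to0$ as $r\to\infty$. Thus \eqref{point} gives $|D\omega|\le CI_2(Q(\omega))$ on $\R^4$. By \eqref{hls} and H\"older's inequality,
\[
\|D\omega\|_{L^4}\le C\|D\omega\|_{L^4}\|D^2\omega\|_{L^2},
\]
which is the lower bound. By \eqref{gain}, $D\omega\in L^{4,8/9}\subset L^{4,1}$. Smoothness is the regularity theorem quoted in the appendix.

Let $c$ be a limit point of $(\omega)_{B_r}$ as $r\to\infty$. Then $|\omega-c|\le CI_1(D\omega)$ by \eqref{poinc}. For $h\in L^{4,1}$, the function $I_1h$ tends to zero at infinity. This is clear for bounded $h$ with compact support, and follows in general from \eqref{sup} by density. Hence $\omega\to c$ at infinity.
\end{proof}

\section{Energy quantization -- Proof of Theorem \ref{quant}}\label{sec:quant}

We begin with two elementary lemmas that do not involve the equation.

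\begin{lem}\label{refined}
Let $v\in W^{1,4/3}(B_{2\rho}(x_0))$ and
\[
\mu(v):=\sup\Big\{r^{-2}\Big|\int_{B_r(x)}v\,\Big|\;:\;x\in B_\rho(x_0),\ 0<r\le\rho\Big\}.
\]
Then
\[
\int_{B_\rho(x_0)}|v|^2\le C\mu(v)^{2/3}\int_{B_{2\rho}(x_0)}|Dv|^{4/3}+C\mu(v)^2 .
\]
\end{lem}

\begin{proof}
We may assume $\mu=\mu(v)>0$. Let $M$ be the Hardy--Littlewood maximal function of $\chi_{B_{2\rho}(x_0)}|Dv|$, let $x\in B_\rho(x_0)$ be a Lebesgue point of $v$ with $M(x)<\infty$, and let $r\le\rho$. Summing Poincar\'e's inequality over the balls $B_{2^{-m}r}(x)$, $m\ge0$, gives $|v(x)-(v)_{B_r(x)}|\le CrM(x)$. Therefore
\[
|v(x)|\le CrM(x)+C\mu r^{-2}.
\]
The choice $r=\min\{\rho,(\mu/M(x))^{1/3}\}$ yields $|v(x)|\le C\mu^{1/3}M(x)^{2/3}+C\mu\rho^{-2}$. Now square, integrate, and apply the maximal theorem in $L^{4/3}$.
\end{proof}

A \emph{frame} is a sequence $(a_k,r_k)$ in $\R^4\times(0,\infty)$. For a given exponent $p$, it defines isometries of $L^p(\R^4)$ by
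\[
T_kh(x)=r_k^{-4/p}\,h\big((x-a_k)/r_k\big).
\]
Two frames $(a_k,r_k)$ and $(a_k',r_k')$ are \emph{orthogonal} if
\begin{equation}\label{orth}
\frac{r_k}{r_k'}+\frac{r_k'}{r_k}+\frac{|a_k-a_k'|}{r_k+r_k'}\to\infty .
\end{equation}

\begin{lem}\label{disjoint}
Let $1<p<\infty$. Suppose that finitely many pairwise orthogonal frames define the isometries $T_k^j$, and let $h_j\in L^p(\R^4)$. Then $\int|T^j_kh_j|^{p-1}|T^l_kh_l|\to0$ for $j\ne l$. Consequently, for any measurable set $U$,
\begin{equation}\label{split}
\int_U\Big|\sum_jT^j_kh_j\Big|^p=\sum_j\int_U|T^j_kh_j|^p+o(1).
\end{equation}
\end{lem}

\begin{proof}
By density and H\"older's inequality we may assume that the $h_j$ are bounded and compactly supported. In the rest of this proof, $C$ depends on these functions. The first integral is at most
\[
C\min\big\{(r^j_k/r^l_k)^{4/p},\,(r_k^l/r_k^j)^{4-4/p}\big\},
\]
and it vanishes if $|a^j_k-a^l_k|>C(r_k^j+r_k^l)$. By \eqref{orth} it tends to zero. Then \eqref{split} follows from $\big||\sum z_j|^p-\sum|z_j|^p\big|\le C\sum_{j\ne l}|z_j|^{p-1}|z_l|$.
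\end{proof}

From now on, $u_k$ and $f_k$ are as in Theorem \ref{quant}. By \eqref{third}, the sequence $u_k$ is bounded in $W^{3,4/3}_{loc}(B_1)$, and so $u\in W^{3,4/3}_{loc}(B_1)$.

\begin{lem}\label{blowup}
If $a_k\to a\in B_1$ and $r_k\to0$, then a subsequence of $\tilde u_k:=u_k(a_k+r_k\,\cdot)$ converges weakly in $W^{2,2}_{loc}(\R^4)$. Any such limit $\omega$ is a biharmonic map with $D^2\omega\in L^2(\R^4)$ and $D^3\omega\in L^{4/3}(\R^4)$.
\end{lem}

\begin{proof}
The norms $\|Du_k\|_{L^4}$, $\|D^2u_k\|_{L^2}$ and $\|D^3u_k\|_{L^{4/3}}$ are scale invariant, and they are bounded on a fixed neighborhood of $a$. This gives the subsequence and the integrability of $\omega$. The map $\tilde u_k$ satisfies \eqref{cons} with $\tilde f_k=r_k^4f_k(a_k+r_k\,\cdot)$, and $\tilde f_k\to0$ in $L^1_{loc}(\R^4)$ by \eqref{L1}. By Rellich's theorem, $\tilde u_k\to\omega$ in $W^{1,q}_{loc}$ for all $q<4$. As $|\tilde u_k|=1$ and $\Delta \tilde u_k\wto\Delta\omega$ in $L^2_{loc}$, every term in \eqref{cons} passes to the limit.
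\end{proof}

A \emph{bubble} is a frame as in Lemma \ref{blowup} for which $\tilde u_k$ converges weakly to a nonconstant map. Lemma \ref{entire} applies to this map.

\begin{proof}[Proof of Theorem \ref{quant}]
Until the last paragraph we take $p=2$ and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^4)$. Let $V_k=\chi_{B_1}D^2u_k$.

\emph{Step 1: choice of the bubbles.} Suppose that $(a_k^j,r_k^j)$, $1\le j\le N$, are pairwise orthogonal bubbles with limits $\omega_j$. Put $h_j=D^2\omega_j$, so that $(T_k^j)^{-1}V_k\wto h_j$ in $L^2(\R^4)$. If $S_k=\sum_jT_k^jh_j$ and $e=\sum_j\|h_j\|_{L^2}^2$, then $\langle V_k,S_k\rangle\to e$, and $\|S_k\|_{L^2}^2\to e$ by \eqref{split}. The Cauchy--Schwarz inequality and Lemma \ref{entire} give
\[
N\varepsilon_0^2\le e\le\Lambda^2 .
\]
We may therefore pass to a subsequence and fix a \emph{maximal} family of pairwise orthogonal bubbles, meaning that no further subsequence has a bubble orthogonal to all of them.

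Define $R_k$ by \eqref{decomp}. Add the frame $(a_k^0,r_k^0)=(0,1)$, which is orthogonal to every bubble, and put $h_0=\chi_{B_1}D^2u$. The function
\[
W_k:=V_k-\sum_{j=0}^NT_k^jh_j
\]
equals $D^2R_k$ on $B_1$. By Lemma \ref{disjoint},
\begin{equation}\label{weaknull}
(T_k^j)^{-1}W_k\wto0\quad\text{in }L^2(\R^4),\qquad 0\le j\le N.
\end{equation}

\emph{Step 2: the remainder has small averages.} Fix $B_{2\rho}(x_0)\Subset B_1$. We claim that $\mu(D^2R_k)\to0$, with $\mu$ as in Lemma \ref{refined}. If not, then along a subsequence there is a frame $(a_k,r_k)$ with $a_k\in B_\rho(x_0)$ and $r_k\le\rho$ such that
\begin{equation}\label{contra}
\Big|\int W_k\,\eta_k\Big|\ge c>0,\qquad\text{where }\eta_k=r_k^{-2}\chi_{B_{r_k}(a_k)}=T_k\chi_{B_1}.
\end{equation}
After passing to a further subsequence, $a_k$ converges in $B_1$ and one of two cases occurs.

In the first case, the quantity \eqref{orth} formed with the $j$th frame is bounded for some $j\in\{0,\dots,N\}$. Then $(T_k^j)^{-1}\eta_k$ is the normalized characteristic function of a ball whose center is bounded and whose radius is bounded above and below. A subsequence converges strongly in $L^2$, so \eqref{weaknull} contradicts \eqref{contra}.

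In the second case, $(a_k,r_k)$ is orthogonal to all $N+1$ frames. In particular $r_k\to0$. Along a subsequence, $u_k(a_k+r_k\,\cdot)$ converges weakly by Lemma \ref{blowup}, and the limit is constant by maximality. Hence $\int V_k\eta_k\to0$. Also $\int (T_k^jh_j)\eta_k\to0$ for every $j$ by Lemma \ref{disjoint}. This again contradicts \eqref{contra}, and the claim follows.

\emph{Step 3: conclusion.} The sequence $D^2R_k$ is bounded in $W^{1,4/3}(B_{2\rho}(x_0))$, because $\|D^3b_k^j\|_{L^{4/3}}=\|D^3\omega_j\|_{L^{4/3}}$. By Step 2 and Lemma \ref{refined}, $D^2R_k\to0$ in $L^2(B_\rho(x_0))$. Moreover, $R_k\to0$ in $L^2(B_1)$, since $u_k\to u$ in $L^2$ and $b_k^j\to0$ boundedly almost everywhere. This proves \eqref{decomp}. By the Sobolev inequality, $DR_k\to0$ in $L^4_{loc}(B_1)$.

The measures $|D^2b_k^j|^2dx$ and $|Db_k^j|^4dx$ have the same masses as $|D^2\omega_j|^2dx$ and $|D\omega_j|^4dx$, and they concentrate at $a^j$. Thus $u_k\to u$ strongly away from the points $a^j$. The two energy identities follow from \eqref{decomp} and \eqref{split} with $U=B$. For the first, take $p=2$ and the functions $h_j$ above. For the second, take $p=4$ and the functions $\chi_{B_1}Du,D\omega_1,\dots,D\omega_N$.
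\end{proof}

\section{Oscillation bounds}\label{sec:osc}

The following lemma does not assume \eqref{noconc}.

\begin{lem}\label{osc}
In the setting of Theorem \ref{quant}, let $B=B_{2\delta}(x_0)\Subset B_1$ and $B'=B_\delta(x_0)$. Then $Du_k$ and $Du$ belong to $L^{4,1}(B')$, so $u_k$ and $u$ are continuous there, and
\[
\limsup_{k\to\infty}\|R_k\|_{L^\infty(B')}\le C\limsup_{k\to\infty}\|f_k\|_{L\log L(B)}+C\|Du\|_{L^{4,1}(B')}.
\]
\end{lem}

\begin{proof}
The sequence $u_k$ is bounded in $W^{3,4/3}(B)$. By \eqref{point} and \eqref{gain},
\[
|Du_k|\le g_k+CI_3(\chi_Bf_k)\quad\text{on }B',\qquad \sup_k\|g_k\|_{L^{4,8/9}(B')}<\infty .
\]
By Lemma \ref{LlogL}, $Du_k$ is bounded in $L^{4,1}(B')$. A subsequence converges almost everywhere to $Du$, so $Du\in L^{4,1}(B')$ by Fatou's lemma. Continuity follows from \eqref{morrey}.

On $B'$ put $m_k=\min\big\{|DR_k|,\ g_k+\sum_j|Db_k^j|\big\}$. Then
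\begin{equation}\label{DR}
|DR_k|\le m_k+CI_3(\chi_Bf_k)+|Du| .
\end{equation}
The sequence $m_k$ tends to zero in $L^4(B')$ by Theorem \ref{quant}. It is bounded in $L^{4,8/9}(B')$ by Lemma \ref{entire} and scale invariance. Therefore
\[
\|m_k\|_{L^{4,1}}=\int_0^\infty t^{1/4}m_k^*(t)\,\frac{dt}t\le\|m_k\|_{L^{4,\infty}}^{1/9}\,\|m_k\|_{L^{4,8/9}}^{8/9}\to0 .
\]
By \eqref{morrey}, $\|R_k\|_{L^\infty(B')}\le C\|DR_k\|_{L^{4,1}(B')}+|(R_k)_{B'}|$, and the last term tends to zero. The result follows from \eqref{DR} and Lemma \ref{LlogL}.
\end{proof}

\section{No neck property -- Proof of Theorem \ref{neck}}\label{sec:neck}

\begin{proof}
Continuity was proved in Lemma \ref{osc}. Since $\|Du\|_{L^{4,1}(B_\delta(x_i))}\to0$ as $\delta\to0$, the same lemma and \eqref{noconc} give \eqref{unif}. It remains to translate \eqref{unif} into the statement about images.

The maps $u$ and $\omega_j$ are continuous $L^2_{loc}$ limits of $u_k$ and of its rescalings. So for fixed $\delta$, the distance from each point of $Z_i$ to $u_k(B_\delta(x_i))$ tends to zero, and it does so uniformly because $Z_i$ is compact. To prove \eqref{haus}, it is thus enough to show the following: if $y_k\to x_i$ along a subsequence, then a further subsequence of $u_k(y_k)$ converges to a point of $Z_i$.

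We may assume that all the ratios $r_k^j/r_k^l$ converge in $[0,\infty]$, and that $z_j:=\lim\,(y_k-a_k^j)/r_k^j$ exists in $\R^4\cup\{\infty\}$ for $1\le j\le N$. By \eqref{unif}, $R_k(y_k)\to0$. If all $z_j=\infty$, it follows that $u_k(y_k)\to u(x_i)$.

Otherwise, consider the indices with $z_j\ne\infty$. For any two of them, \eqref{orth} forces the ratio of the radii to tend to $0$ or $\infty$. Let $j$ be the one with the smallest radii. Note that $a^j=x_i$, and put $y_k'=a_k^j+r_k^jz$ for $z\in\R^4$. We claim that, along a subsequence and for almost every $z$,
\begin{equation}\label{others}
b_k^l(y_k)-b_k^l(y_k')\to0\qquad\text{for all }l\ne j .
\end{equation}
If $r_k^l/r_k^j\to\infty$, this follows from the uniform continuity of $\omega_l$. If $r_k^l/r_k^j$ is bounded, then $z_l=\infty$ by the choice of $j$, so $b_k^l(y_k)\to0$. In this case, for each $L$, the ball $\{z:|y_k'-a_k^l|\le Lr_k^l\}$ either has radius tending to zero or escapes to infinity, by \eqref{orth}. Thus $b_k^l(y_k')\to0$ locally in measure as a function of $z$, and \eqref{others} follows.

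Passing to a subsequence once more, choose $z$ such that \eqref{others} holds and $u_k(y_k')\to\omega_j(z)$. By \eqref{unif}, \eqref{others} and the continuity of $u$,
\[
u_k(y_k)-u_k(y_k')=b_k^j(y_k)-b_k^j(y_k')+o(1)\to\omega_j(z_j)-\omega_j(z).
\]
Hence $u_k(y_k)\to\omega_j(z_j)\in Z_i$, which proves \eqref{haus}. Finally, the compact set $Z_i$ is a Hausdorff limit of the connected sets $u_k(B_\delta(x_i))$, so it is connected.
\end{proof}

\begin{rem}\label{orlicz}
Suppose that $\phi$ is increasing, $\phi(t)/(t\log t)\to\infty$, and $\int_{B_1}\phi(|f_k|)$ is bounded. Let $m=|B_\delta|$. Splitting the integral that defines the norm according to whether $(\chi_{B_\delta(x_i)}f_k)^*(t)\le t^{-1/2}$ or not, we obtain
\[
\|f_k\|_{L\log L(B_\delta(x_i))}\le\int_0^m\frac{\log(2+1/t)}{\sqrt t}\,dt+\sup_{s>m^{-1/2}}\frac{s\log(2+s^2)}{\phi(s)}\int_{B_1}\phi(|f_k|).
\]
Both terms tend to zero with $\delta$, uniformly in $k$. Thus \eqref{noconc} holds.
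\end{rem}

\appendix
\section{Background}

\subsection{Lorentz spaces and $L\log L$}
Let $h^*$ be the nonincreasing rearrangement of $|h|$. For $1<p<\infty$ and $0<q<\infty$, set
\begin{gather*}
\|h\|_{L^{p,q}}=\Big(\int_0^\infty\big(t^{1/p}h^*(t)\big)^q\,\frac{dt}t\Big)^{1/q},\qquad \|h\|_{L^{p,\infty}}=\sup_{t>0}t^{1/p}h^*(t),\\
\|h\|_{L\log L}=\int_0^\infty h^*(t)\log(2+1/t)\,dt .
\end{gather*}
The last expression is the one used in \cite{BL}. Norms on a subset are defined by extending $h$ by zero. The expression $\|\cdot\|_{L^{p,q}}$ is a quasi-norm, and a norm for $q=1$. We have $L^{p,p}=L^p$, and $L^{p,q}\subset L^{p,q'}$ continuously for $q\le q'$; see \cite[Section 1.4]{Gra}. Directly from the definition,
\begin{equation}\label{L1}
\int_U|h|\le\int_0^{|U|}h^*\le\frac{\|h\|_{L\log L}}{\log(2+1/|U|)} .
\end{equation}

\subsection{Classical estimates}
We use the following facts in $\R^4$.

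\begin{enumerate}
\item The maximal operator and convolution with $D^4G$ are bounded on $L^{4/3}$ \cite[Chapters I and II]{Stein}. Distributional solutions of $\Delta^2H=0$ are smooth and satisfy the interior estimate in \eqref{H}.

\item The operator $I_s$ is bounded from $L^1$ to $L^{4/(4-s),\infty}$. For $1<p<4/s$ and $0<q\le\infty$,
\begin{equation}\label{hls}
\|I_sh\|_{L^{\tilde p,q}}\le C(s,p,q)\|h\|_{L^{p,q}},\qquad \frac1{\tilde p}=\frac1p-\frac s4 .
\end{equation}
This is the Hardy--Littlewood--Sobolev theorem \cite[Chapter V]{Stein} combined with the Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gra}, which allows $q<1$. At the endpoint, the inequality $\int|gh|\le\int g^*h^*$ gives
\begin{equation}\label{sup}
\sup I_sh\le C(s)\|h\|_{L^{4/s,1}} .
\end{equation}

\item For a ball $B$ and $v\in W^{1,1}(B)$, one has \cite[Lemma 7.16]{GT}
\begin{equation}\label{poinc}
|v-(v)_B|\le CI_1(\chi_BDv)\quad\text{a.e. in }B.
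\end{equation}
Together with \eqref{hls} and \eqref{sup}, this gives, with $C$ independent of $B$,
\begin{align}
\|v\|_{L^{2,4/3}(B)}&\le C\big(\|Dv\|_{L^{4/3}(B)}+\|v\|_{L^2(B)}\big),\label{sob}\\
\|v-(v)_B\|_{L^\infty(B)}&\le C\|Dv\|_{L^{4,1}(B)} .\label{morrey}
\end{align}
Applying \eqref{morrey} on small balls shows that $v$ is continuous if $Dv\in L^{4,1}$.

\item Every extrinsic or intrinsic biharmonic map in $W^{2,2}_{loc}(\Omega,\Ss^n)$, $\Omega\subset\R^4$, is smooth. See \cite{CWY} for the extrinsic case and \cite[Theorem A]{Wang2} for both cases.
\end{enumerate}

\subsection{Potentials of $L\log L$ functions}
The following estimate is also classical. We include its short proof.

\begin{lem}\label{LlogL}
Let $s\in\{1,3\}$ and $p=4/(4-s)$. If $f$ vanishes outside $B_1$, then $\|I_sf\|_{L^{p,1}(B_1)}\le C\|f\|_{L\log L}$.
\end{lem}

\begin{proof}
Let $U\subset B_1$ have measure $m>0$. By \eqref{sup} and the weak type bound, $(I_s\chi_U)^*(t)\le Cm\max\{m,t\}^{-1/p}$. Hence
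\[
\|I_s\chi_U\|_{L^{p,1}(B_1)}\le Cm\big(p+\log(|B_1|/m)\big)\le C\int_0^m\log(2+1/t)\,dt .
\]
Write $|f|=\int_0^\infty\chi_{\{|f|>\lambda\}}\,d\lambda$. Minkowski's inequality and Fubini's theorem give
\[
\|I_sf\|_{L^{p,1}(B_1)}\le C\int_0^\infty\!\!\int_0^{|\{|f|>\lambda\}|}\log(2+1/t)\,dt\,d\lambda=C\|f\|_{L\log L}.\qedhere
\]
\end{proof}

\end{document}
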